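# Balanced clique subdivisions: the threshold is $k^2/2+\Theta(k)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A subdivision of $K_k$ is *balanced* if all its subdividing paths have the same length. Let $f(k)$ be the infimum of those $d$ for which every graph of average degree at least $d$ contains a balanced subdivision of $K_k$.

Thomassen conjectured that $f(k)$ is finite, and Liu and Montgomery [9] proved this. Wang [12] showed that $f(k)\le k^{2+o(1)}$. The best previous bound is $f(k)=O(k^2)$, with an unspecified constant. It is due to Gil Fernández, Hyde, Liu, Pikhurko and Wu [3], and independently to Luan, Tang, Wang and Yang [10]. It was extended to general graphs, again up to a constant factor, in [4].

We determine the leading constant and the order of the second term.

**Theorem 1.** There is an absolute constant $C'$ such that, for all $k\ge3$,
$$\frac{k^2}{2}+\frac k4-C'\le f(k)\le\frac{k^2}{2}+C'k .$$
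Consequently, every graph of average degree $d$ contains a balanced subdivision of a clique of order $\sqrt{2d}-O(1)$. This is best possible up to the additive constant.

For unrestricted subdivisions the leading constant is only known to lie between $9/64$ and $10/23$; see [7, 11].

**Outline.** A counterexample to the upper bound has a constant proportion of its vertices in near-cliques or near-bicliques, which we call blocks (Section 3). Many edges leave each block, and they must be well spread (Section 4). They therefore link the blocks into a network (Section 6), and every such network contains a balanced subdivision (Section 5).

Combining sublinear expanders with regularity goes back to Komlós and Szemerédi [5, 6]. Lemma 2 is in the spirit of the expander decomposition of Bucić and Montgomery [2]. Dependent random choice with reciprocal codegrees comes from [1]. Section 5 adapts two techniques of [6, 8]: discarding overused terminals, and protecting balls around distant terminals.

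**Conventions.** Put $N=\binom k2$. A graph is *free* if it contains no balanced subdivision of $K_k$ with even path length. A subdivision is *short* if all its paths have length two. We write $\Gamma(v)$ for a neighbourhood and $\Gamma(X)$ for an external neighbourhood.

Let $\rho(x)=\alpha/\log^2(15x/\kappa)$. A graph $H$ is an *$(\alpha,\kappa)$-expander* if $|\Gamma(X)|\ge\rho(|X|)|X|$ whenever $\kappa/2\le|X|\le|H|/2$. It is *robust* if, for each such $X$, this remains true after deleting any at most $d(H)\rho(|X|)|X|$ edges, where $d(H)$ is the average degree.

Besides textbook tools, we use three results.

**(A)** [3, 10] There is a constant $C_0$ such that every free graph $H$ has $e(H)\le C_0N|H|$. (Apply the cited theorem to a maximum cut, where the path length must be even.)

**(B)** [3, Theorem 2.8] Let $0<\alpha,\beta<1$ and let $K$ be sufficiently large. Every bipartite robust $(\alpha,\beta d)$-expander with $n\ge Kd$ vertices and minimum degree at least $d\ge\log^{800}n$ contains a balanced subdivision of a clique of order $\sqrt d\,\lfloor\log^4(n/d)\rfloor$.

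**(C)** [12, Lemma 4.1] There is $\alpha_0>0$ such that for every $0<\beta<1/5$ there are $t,d_0>0$ with the following property. If $d_0\le d<\log^{800}n$, then every $n$-vertex bipartite $(\alpha_0,\beta d)$-expander of minimum degree at least $d$ contains a balanced subdivision of a clique of order $td$. (Wang also excludes a short subdivision of $K_{d/2}$, which is unnecessary when $t\le1/2$.)

By (A), it suffices to prove Theorem 1 for large $k$. Throughout, $k$ is large in terms of all fixed parameters.

## 2. The lower bound

Let $Q$ be the $(k-1)$-partite Turán graph on $q=N+k-1$ vertices. Its minimum degree is at least $(k^2-5)/2$. Put $s=\lfloor k/2\rfloor-1$ and take one copy of $Q$ for each vertex of $K_{s,s}$. Let copies indexed by adjacent vertices share one vertex, with all $s^2$ shared vertices distinct. The resulting graph has average degree at least
$$\frac{k^2-5}{2}\cdot\frac q{q-s/2}=\frac{k^2}2+\frac k4-O(1).$$

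Suppose it contains a balanced subdivision of $K_k$ with path length $\ell$. Two vertices lying in no common copy are separated by at most $2s<k-1$ shared vertices. So every two branch vertices lie in a common copy. As $K_{s,s}$ is triangle-free, all branch vertices lie in one copy $Q$.

We cannot have $\ell=1$, since $Q$ is $K_k$-free. No outside vertex has two neighbours in $Q$, so $\ell=2$ would require $N+k>q$ vertices in $Q$. If $\ell\ge3$, the unshared branch vertices have disjoint closed neighbourhoods in the subdivision, all inside $Q$. This requires $(k-s)k>q$ vertices. Each case is impossible. ∎

## 3. Finding blocks

**Lemma 2.** For every $0<\eta<1$ there is $K$ such that the following holds for large $k$. Let $H$ be a free $n$-vertex graph that is bipartite or has maximum degree at most $20N$. Then $V(H)$ can be covered by sets $S_j$ of size at most $KN$ such that $\sum|S_j|\le(1+\eta)n$ and all but at most $\eta Nn$ edges lie inside some $S_j$.

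*Proof.* Put
$$d=\lfloor\eta N/4\rfloor,\qquad \psi(x)=\log^{-3/2}(e+x/d),\qquad \phi(x)=\eta-\tfrac\eta2\log^{-1/2}(e+x/d).$$
Fix $0<a<1/100$, depending only on $\eta$, such that $\phi(2x)-\phi(3x/2)\ge80a\psi(x)$ for all $x\ge d/2$. Define the *cost* of a cover as $\sum|S_j|-n$ plus $1/N$ times the number of edges lying in no $S_j$. We find a cover of cost at most $n\phi(n)$ by induction on $n$.

This is trivial if $n\le KN$. A vertex of degree less than $2d$ can be deleted and covered by a singleton, at cost at most $\eta/2\le\phi(n)$. So assume $n>KN$ and $\delta(H)\ge2d$. Let $H'$ be a spanning bipartite subgraph with the most edges. It contains at least half of every edge cut of $H$, so $\delta(H')\ge d$. By (A), $d(H')\le2C_0N$.

We claim that there are an edge set $F$ and a vertex set $X$ of size $x\in[d/2,n/2]$ such that $Y=\Gamma_{H'-F}(X)$ satisfies
$$|Y|+|F|/N<a\psi(x)x.$$
Indeed, a set of size $x<d/2$ has at least $d/4$ external neighbours even after $dx/4$ edges are deleted. So if the claim fails, $H'$ is a robust $(\alpha,d/10)$-expander for small $\alpha=\alpha(\eta)$. It is also an $(\alpha_0,\beta d)$-expander for small $\beta=\beta(\eta)$. For large $K$, either (B) or (C) then contradicts freeness.

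If $H$ is not bipartite, at most $2(|F|+20N|Y|)$ edges of $H$ leave $X$. In that case replace $F$ by these edges and $Y$ by $\emptyset$. In either case $H-F$ has no edge from $X$ to $V(H)\setminus(X\cup Y)$, and we have $|Y|\le x/2$ and $|Y|+|F|/N\le40a\psi(x)x$. Combining the inductive covers of $H[X\cup Y]$ and $H-X$ gives cost at most
$$(x+|Y|)\phi(3x/2)+(n-x)\phi(n)+|Y|+|F|/N\le n\phi(n).\qquad∎$$

**Lemma 3.** Fix $0<\delta<10^{-3}$ and $K$. From any free graph $H$ with at most $KN$ vertices, one can delete at most $\delta^2N|H|$ edges so that:

1. the maximum degree is at most $(1+\delta^2)N$;
2. any two vertices of degree at least $(1-\delta)N$ have either at most $5\sqrt\delta N$ or at least $(1-7\delta)N$ common neighbours.

*Proof.* If $|H|\le\delta^2N$, delete every edge. Otherwise choose $\xi\ll\zeta\ll p\ll\delta,1/K$ and apply the regularity lemma. After deleting at most $\delta^2N|H|$ edges, all edges run between clusters $V_i$ of a common size $L\le\xi|H|$, where $L$ is linear in $N$. Each pair of clusters is empty or is $\xi$-regular with density $p_{ij}\ge p$. Let $\Gamma_i$ be the union of the clusters joined to $V_i$.

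**Claim.** Let $V_1,V_2$ be clusters such that $W=\Gamma_1\cap\Gamma_2$ has size at least $\delta N$. Let $k=k_1+k_2$, where either $V_1=V_2$ and $k_2=0$, or $V_1\ne V_2$ and $k_1,k_2\ge\delta k$. Put $N_{aa}=\binom{k_a}2$ and $N_{12}=k_1k_2$. Then there are no disjoint unions of clusters $W_{ab}\subseteq\Gamma_a\cap\Gamma_b$, for $ab\in\{11,12,22\}$, that avoid $V_1\cup V_2$ and satisfy $|W_{ab}|\ge(1+\delta^2/2)N_{ab}$.

Suppose there are. Let $c(x,y)$ be the number of common neighbours of $x,y$ in $W$. Choose two independent uniform vertices of $W$, and let $U_a$ be their common neighbourhood in $V_a$. A pair $xy$ is adjacent to both chosen vertices with probability $(c(x,y)/|W|)^2$. By regularity and Markov's inequality, we can fix a choice with $|U_a|\ge p^2L/4$ and
$$\sum_{xy\subseteq U_1\cup U_2,\ c(x,y)<\zeta N}\frac1{c(x,y)}\le\frac{6\zeta L^2}{\delta^2N}.$$
Choose $k_a$ random branch vertices from $U_a$. We construct a fractional matching from pairs of branch vertices to their common neighbours.

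Call $v\in V_h\subseteq W_{ab}$ *typical* if its densities to $U_a$ and $U_b$ are at most $p_{ah}+\xi$ and $p_{bh}+\xi$. All but $2\xi L$ vertices of $V_h$ are typical. Each branch pair of type $ab$ sends weight $1/(|W_{ab}|p_{ah}p_{bh})$ to each of its typical common neighbours in each $V_h\subseteq W_{ab}$. By Chernoff's bound, with high probability every vertex receives at most $1-\delta^2/4$.

For each such $h$, all but $O(\xi)L^2$ pairs in $V_a\times V_b$ have at least $(p_{ah}p_{bh}-O(\xi))L$ typical common neighbours in $V_h$. So the expected total amount by which the branch pairs fall short of sending weight $1$ is $O(\xi N/p^4)$. Let each pair spread its shortfall evenly over its common neighbours in $W$. The extra load on any vertex is at most $\sum_{xy}\text{shortfall}(xy)/c(x,y)$. This sum has expectation
$$O\big(\xi/(\zeta p^4)\big)+O\big(\zeta/(\delta^2p^4)\big)<\delta^2/100.$$
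Thus some outcome gives a fractional matching saturating all pairs. By Hall's theorem there is an integral one, which is a short subdivision of $K_k$. This proves the claim.

Taking $k_2=0$ gives $|\Gamma_i|\le(1+\delta^2)N$ for all $i$, which proves (1).

For (2), let $u\in V_1$ and $v\in V_2$ have degrees at least $(1-\delta)N$ and more than $5\sqrt\delta N$ common neighbours. Then $|\Gamma_1\setminus\Gamma(u)|\le2\delta N$, so we are done if $|\Gamma_2\setminus\Gamma_1|\le4\delta N$. Otherwise take $k_2=\lceil\sqrt{2\delta}\,k\rceil$. Then
$$N_{22}\sim2\delta N,\qquad N_{12}\le3\sqrt\delta N,\qquad N_{11}+N_{12}\sim(1-2\delta)N.$$
We can therefore choose $W_{12}\subseteq W$, $W_{11}\subseteq\Gamma_1\setminus W_{12}$ and $W_{22}\subseteq\Gamma_2\setminus\Gamma_1$ contradicting the claim. ∎

Fix a small $\varepsilon>0$. A *block* is a pair $(A,B)$ of vertex sets, **not necessarily disjoint**, with sizes in $[(1-\varepsilon)N,(1+\varepsilon)N]$, such that each vertex of either set is adjacent to all but at most $\varepsilon N$ vertices of the other. Blocks are *disjoint* if their sets $A\cup B$ are disjoint.

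**Lemma 4.** A free $n$-vertex graph $G$ of average degree at least $N$ contains at least $n/(30N)$ disjoint blocks.

*Proof.* Let $K_0$ be given by Lemma 2 for $\eta=1/10$, and choose $\delta\ll\varepsilon,1/K_0$.

Let $Z$ be the set of vertices of degree more than $20N$, and let $H$ be a maximum cut of $G$. Apply Lemma 2 to $H$ with $\eta=\delta^2$, and Lemma 3 to each piece. This gives
$$10N|Z|\le\sum_{z\in Z}d_H(z)\le2N|Z|+8\delta^2Nn.$$
Hence at most $20\delta^2Nn$ edges of $G$ meet $Z$. Delete them from $G$, and apply Lemma 2 with $\eta=\delta^2$ to the resulting graph. Delete the uncovered edges and all edges at vertices lying in several pieces. Then apply Lemma 3 to the pieces, which are now disjoint. We obtain a spanning subgraph $G'$ satisfying both conclusions of Lemma 3, having deleted at most $42\delta^2Nn$ edges in total. From now on we work in $G'$.

Call a vertex *full* if its degree is at least $(1-\delta)N$. At most $85\delta n$ vertices are not full. Take a maximal family of disjoint blocks of $G'$, with union $U$. If the lemma fails, then $|U|\le n/10$.

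Call a full vertex *good* if it has at most $\sqrt\delta N$ non-full neighbours and at most $N/2$ neighbours in $U$. At most $n/4$ vertices are not good, so the good vertices span at least $Nn/5$ edges. By Lemma 2 with $\eta=1/10$, some subgraph on at most $K_0N$ good vertices has minimum degree at least $N/11$.

Fix a vertex $x$ of this subgraph. It starts at least $N^2/121$ walks of length two there. Hence there is a set $X$ of at least $N/400$ full vertices, each having more than $5\sqrt\delta N$ common neighbours with $x$. By Lemma 3(2), each of them misses at most $8\delta N$ vertices of $\Gamma(x)$.

Let $B$ consist of the full vertices in $\Gamma(x)$ adjacent to at least two thirds of $X$. Then $|B|\ge(1-2\sqrt\delta)N$. Any two vertices of $B$ have at least $|X|/3$ common neighbours, and hence at least $(1-7\delta)N$. Fix $b\in B$, and let $A$ consist of the vertices of $\Gamma(b)$ that miss at most $\varepsilon N$ vertices of $B$. This discards at most $9\delta N/\varepsilon$ vertices of $\Gamma(b)$, so $(A,B)$ is a block.

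Every vertex of $U$ has at most $3\varepsilon N$ neighbours outside $U$. Since $x$ is good, $|B\setminus U|\ge N/3$. It follows that $A\cap U=\emptyset$, and then that $B\cap U=\emptyset$. This contradicts maximality. ∎

## 4. The edges leaving one block

From now on $\theta=10^{-9}$, and we fix constants satisfying
$$1/k\ll\varepsilon\ll1/C\ll1/\Lambda\ll\theta.$$
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$, and constants named $c$ or $c_1$, do not depend on $\Lambda,C,\varepsilon$. Put $D=\lceil(N+k+Ck)/2\rceil$.

Let $(A,B)$ be a block in a free graph. Let $A^+\supseteq A$ be the set of vertices with at least $0.4N$ neighbours in $B$. Let $B^+\supseteq B$ be the set of vertices with at least $0.4N$ neighbours in $A$.

**Lemma 5.** Let $H$ be a short clique subdivision, possibly empty, with branch set $S\subseteq A^+$ of size at most $k/100$. Let $T$ be the set of vertices with at least $\theta N$ neighbours in $A\setminus V(H)$. Then $|T\cup V(H)|<N+k$.

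*Proof.* Suppose not. We have $|H|\le N/1000$ and $B\subseteq T$. Shrink $T$ so that $|T\setminus B|\le2\varepsilon N$, keeping $B\subseteq T$ and $|T\cup V(H)|\ge N+k$.

Choose a random set $S'\subseteq A\setminus V(H)$ of $k-|S|$ further branch vertices. By Chernoff's bound, we may assume that every vertex of $T$ has at least $\theta k/2$ neighbours in $S'$, and that every vertex of $B$ has at most $2\varepsilon k$ non-neighbours in $S'$.

There are at most $k^2/100$ pairs between $S$ and $S'$, each with at least $0.39N$ common neighbours in $B$. Greedily give them distinct unused middle vertices in $B$. Next, each unused vertex of $T\setminus B$ is a common neighbour of at least $\theta^2N/5$ pairs in $S'$. Greedily assign all these vertices to distinct pairs.

At least $N/2$ pairs in $S'$ remain, and at least as many vertices of $B$ are unused. Each remaining pair can use all but $2\varepsilon N$ of these vertices, and each vertex can serve all but $5\varepsilon N$ of the pairs. Hall's theorem completes a short subdivision of $K_k$, a contradiction. ∎

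Taking $H$ empty, we see that fewer than $N+k$ vertices have at least $\theta N$ neighbours in $A$. The same holds for $B$. Define $\sigma=2D-|B^+|$. Then
$$|A^+\setminus A|,\ |B^+\setminus B|\le2\varepsilon N,\qquad Ck\le\sigma\le2\varepsilon N.\tag{1}$$

Call two vertices of $A^+$ *friendly* if they have at least $N/20$ common neighbours in $B$. By inclusion–exclusion, any three vertices of $A^+$ contain a friendly pair.

**Lemma 6.** No set $S\subseteq A^+$ of size at most $k/100$ contains $100\sigma$ friendly pairs that can be assigned distinct common neighbours outside $B^+$.

*Proof.* Suppose $S$ does. Discard the pairs whose assigned vertex lies in $S$, leaving $h\ge99\sigma$ *special* pairs. Choose $b\in B\setminus S$ uniformly and put $S_b=S\cap\Gamma(b)$. Each special pair lies in $S_b$ with probability at least $1/21$. So with probability at least $1/42$, the set $S_b$ contains at least $h/42\ge\sigma$ special pairs.

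Let $c(x,y)$ count common neighbours in $B\setminus S$. Then
$$\mathbb E\sum_{xy\subseteq S_b}\frac1{c(x,y)}\le\binom{|S|}2\Big/|B\setminus S|<\frac1{1000}.$$
Fix $b$ such that this sum is at most $1$ and $S_b$ contains at least $\sigma$ special pairs. The $j$th smallest value of $c(x,y)$ on $S_b$ is then at least $j$. So all pairs in $S_b$ can greedily be given distinct middle vertices in $B\setminus S$.

For the special pairs, use their assigned vertices instead. The resulting short subdivision $H$ satisfies $|B^+\cup V(H)|\ge|B^+|+\sigma\ge N+k$. Since $B^+\subseteq T$, this contradicts Lemma 5. ∎

An *arc* is an edge directed from its *tail* to its *head*.

**Lemma 7.** Let $F$ be a set of at least $\sigma N/100$ arcs with tails in $A^+$ and heads outside $B^+$. Suppose that there are at most $b$ tails, where $b\ge k$. Suppose also that each tail sends at most $N$ arcs and each head receives at most $2\theta N$. Put $w=\sigma/k$. Then $F$ has a subset of at least $\sigma N/200$ arcs in which every head receives $O(w+w^2b^2/N^2)$ arcs.

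*Proof.* Put $h=\lceil10^6w\rceil\le k/1000$. Call a friendly pair of tails *thick* if it currently has at least $h^2$ common heads, and *thin* otherwise.

While some $h$ tails contain at least $h^2/20$ thick pairs, assign distinct common heads to $\lceil h^2/20\rceil$ of these pairs. Then delete all arcs from these tails and all arcs into the assigned heads. Reaching $100\sigma$ assigned pairs would use at most $2000\sigma/h+h\le k/100$ tails, contrary to Lemma 6. So the process stops earlier, having deleted at most $kN/100+200\theta\sigma N\le\sigma N/1000$ arcs.

Now consider any set of $u\ge h$ tails. By averaging, at least a third of its pairs are friendly and at most a ninth are thick. So it contains at least $u^2/10$ thin pairs.

Let $u_z$ be the number of remaining arcs into $z$, and put $p=k/(200b)$. For each head with $u_z\ge h$, fix a set $R_z$ of $\min(u_z,\lceil h/p\rceil)$ of its tails. Form $S$ by including each tail independently with probability $p$. If $|S|\le k/100$ and $|R_z\cap S|\le10h$, put weight $1/(100h^2)$ between $z$ and each thin pair in $R_z\cap S$.

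These weights form a fractional matching between heads and pairs. By Lemma 6 and integrality of bipartite matchings, its total weight is less than $100\sigma$. Given that a particular pair lies in $S$, the two size conditions both hold with probability at least $1/2$. Taking expectations gives
$$\sum_{z:\,u_z\ge h}\min\{1,(pu_z/h)^2\}\le2\cdot10^5\sigma.$$
Hence the heads with $u_z\ge h/p$ receive at most $4\cdot10^5\theta\sigma N\le\sigma N/1000$ arcs. Among the other heads, those with
$$u_z>\max\{h,\ 2\cdot10^8h^2/(p^2N)\}$$
receive at most $\sigma N/1000$ arcs. Deleting both kinds of heads proves the lemma. ∎

## 5. Networks of blocks

Let $(A_i,B_i)$, for $i\in I\ne\emptyset$, be disjoint blocks in $G$. A *network* consists of vertex-disjoint subgraphs of $G$, called *ports*, and a set $Y_i$ of ports for each $i\in I$. Write $Y_J=\bigcup_{j\in J}Y_j$ and $\mu(J)=\sum_{j\in J}|Y_j|$. We require the following.

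* **(N0)** Each port $y\in Y_i$ has a specified vertex $y^i\in A_i^+$. If $y\in Y_i\cap Y_j$, then $y^i$ and $y^j$ are equal or are joined by a path of length two in $y$. The ports cover at most $N/1000$ vertices of each $A_i\cup B_i$.
* **(N1)** $\Lambda k\le|Y_i|\le N/1000$ for every $i$.
* **(N2)** Each port lies in at least two and at most $k^{10}$ of the sets $Y_i$.
* **(N3)** If $i\notin J$, $x>0$ and $|Y_i\cap Y_J|\ge x|Y_i|$, then $\mu(J)\ge x^2\Lambda k^2$.

**Lemma 8.** A graph containing a network is not free.

*Proof.* A *route* of length $t$ is a sequence $i_0,y_1,i_1,\dots,y_t,i_t$ with distinct ports $y_s\in Y_{i_{s-1}}\cap Y_{i_s}$ and with $i_{s-1}\ne i_s$. Distances between indices are measured by routes. Note that a shortest walk never repeats a port.

### Reduction to finding routes

It suffices to find $k$ *terminals*, each hosted at an index, and port-disjoint routes joining all pairs of terminals, such that one of the following holds for some $\ell\ge1$:

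* **(a)** all routes have length in $[1,\ell+2]$, and each index hosts at most $N/(100k(6\ell+16))$ terminals;
* **(b)** all routes have length in $[\ell,3\ell]$.

To see this, represent the terminals hosted at $i$ by distinct vertices of $A_i$ outside the ports. A route of length $t$ becomes a path made of $t$ port crossings, each of length $0$ or $2$, and $t+1$ *passages*. A passage at $i$ joins two distinct vertices of $A_i^+$ and has its interior in $A_i\cup B_i$. There are at most $|Y_i|$ passages at $i$.

Passages of any prescribed even lengths at least $4$ can be built greedily, provided at most $N/20$ vertices of each block are used in total. Indeed, choose distinct unused neighbours in $B_i$ of the two ends, extend alternately between $A_i$ and $B_i$, and close the path through a common neighbour in $A_i$.

Initially give every passage length $4$, so that each path has even length at most $6t+4$. In case (a), lengthen the first passage to make the total $6\ell+16$. In case (b), make the total $18\ell+4$ using passages of length at most $18$. In both cases the bound $N/20$ holds, and we obtain a balanced subdivision with even path length.

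### Passing to an expanding subfamily

Put $\phi(x)=\frac12+\frac1{4\log(e+x/k^2)}$. By (N2), $|Y_I|\le\phi(\mu(I))\mu(I)$. Replace $I$ by a minimal nonempty subset satisfying this inequality. We will not use the lower bound in (N2) again.

Put $T=\mu(I)$ and $\partial J=Y_J\cap Y_{I\setminus J}$. We have $|I|\ge2$, and for nonempty $J\subsetneq I$ minimality gives
$$|\partial J|\ge|Y_J|-\phi(T)\mu(J)\ge\big(\phi(\mu(J))-\phi(T)\big)\mu(J).\tag{2}$$
The first inequality gives $|\partial\{i\}|\ge|Y_i|/4$, so $T\ge\Lambda k^2/16$ by (N3).

If $\mu(J)\le k^2$, then by (N3) each $i\in J$ shares fewer than $|Y_i|/8$ ports with the rest of $J$. Hence $|\partial J|\ge\mu(J)/8$. Using (2) for larger sets, we obtain
$$|\partial J|\ge g(\mu(J))\quad\text{whenever }\mu(J)\le T/2,\qquad\text{where } g(x)=\frac{c_1x}{\log^2(e^2+x/k^2)}.\tag{3}$$

Set $\lambda=\log(e^2+T/k^2)$, $\rho=c_1/\lambda^2$ and $\ell=\lceil\lambda^4\rceil$. Then $\lambda$ is large, $T\ge k^2e^\lambda/2$, and $g(x)\ge\rho x$ for $x\le T$.

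### Case 1: $\lambda\le k^{1/100}$

**Claim.** For every set $W$ of at most $3k^2\ell$ ports, there is $J\subseteq I$ with $\mu(J)\le2|W|/\rho$ such that any two indices outside $J$ are joined by a route of length at most $\ell$ avoiding $W$.

Choose $J$ maximal subject to $\mu(J)\le T/2$ and $|\partial J\setminus W|\le\rho\mu(J)/2$. By (3), $\mu(J)\le2|W|/\rho$.

Every $X\subseteq I\setminus J$ with $\mu(X)\le T/2$ shares at least $\rho\mu(X)/2$ ports outside $W$ with $I\setminus(J\cup X)$. If $\mu(X\cup J)\le T/2$, this follows from maximality. Otherwise $\mu(X)\ge T/3$, and it follows from (3), because $|W|+\mu(J)\le\rho T/6$.

Now grow a ball from an index in $I\setminus J$, avoiding $J$ and $W$. By (N3), its $\mu$-measure after one step is at least $\rho^2k^2$. Each later step multiplies the measure by at least $1+\rho/2$, until it exceeds $T/2$. This takes $O(\lambda^3)\le\ell/2$ steps. Any two such balls meet, which proves the claim.

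**Choosing terminals.** Put $R=\lambda^7$. An *exit* from $i$ is a pair $(y,j)$ with $j\ne i$ and $y\in Y_i\cap Y_j$; its *destination* is $j$. We choose $2k$ terminals with $4k$ exits each, using $8k^2$ distinct ports. We ensure that each index $j$ is the destination of at most $3|Y_j|/R$ exits and hosts at most $1+|Y_j|/(kR)$ terminals.

For every port lying in several sets, cyclically order the indices of those sets. Such a port then has a *successor* as seen from each of these indices.

Suppose some terminals have been chosen, and let $W_0$ be the set of their exit ports. Call $j$ *busy* if it is the destination of at least $|Y_j|/R$ exits or hosts at least $|Y_j|/(kR)$ terminals. We exclude three kinds of indices.

* Busy indices. These have measure at most $10k^2R$.
* Indices $i$ at which at least $|Y_i|/20$ ports have a busy successor. The successor map permutes the port–index incidences, so these have measure at most $200k^2R$.
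* Indices $i$ with $|Y_i\cap W_0|\ge|Y_i|/20$. These have measure at most $400k^2$. Otherwise, take a set of them with measure in $(400k^2,401k^2]$. By (N3), each member $i$ shares fewer than $|Y_i|/40$ ports with the others. This gives $|W_0|>10k^2$, a contradiction.

Since $T\ge k^2e^\lambda/2$, some index $i$ is not excluded. Host the next terminal there. At least $|Y_i|/7$ ports of $\partial\{i\}$ lie outside $W_0$ and have a non-busy successor. Choose exits from these one at a time, each leading to the successor, and send at most $\lceil|Y_j|/R\rceil$ of them to each $j$.

Until $4k$ exits are chosen, the indices that have reached this cap have measure at most $4kR\le k^2$. By (N3), they cover fewer than $|Y_i|/20$ ports of $Y_i$. So the choice can be completed, and the required bounds are maintained.

**Joining terminals.** Take a maximal family of port-disjoint routes joining distinct pairs of terminals, of the following form. Each route begins and ends with exits of its two terminals, and has at most $\ell$ other ports, none of which is an exit port.

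Let $W$ consist of all exit ports and all ports of these routes. Then $|W|\le3k^2\ell$, and we take $J$ from the claim. The number of exits with destination in $J$ is at most
$$3\mu(J)/R=O(k^2/\lambda)\le2k^2.$$
Every terminal has at least $2k$ unused exits. So at least $k$ terminals have an unused exit with destination outside $J$. By the claim and maximality, these terminals are already pairwise joined. This gives (a).

### Case 2: $\lambda>k^{1/100}$

Here $|I|\ge e^\lambda$, and each index has at most $k^{12}$ neighbours. Put $r_0=\lambda^{1/10}$ and $r_1=\lambda^{1/2}$. Greedily choose $k^2\ell$ indices, called *hubs*, at pairwise distance more than $3r_1$. The *zone* of a hub consists of the ports of all indices within distance $r_0$ of it. The zones are disjoint and contain at most $\exp(\lambda^{1/8})$ ports in total.

We show that any sequence of requests to join two hubs, with each hub in at most $k$ requests, can be served in order by port-disjoint routes of length at most $\ell$. For a request $uv$, forbid the ports of earlier routes and the zones of all hubs other than $u,v$. Then take a shortest permitted route.

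To see that a short one exists, let $J_j$ be the ball of radius $j$ about $u$ using permitted ports, and put $x_j=\mu(J_j)$. We prove by induction that
$$x_{j+1}\ge x_j+g(x_j)/2\qquad\text{while }x_j\le T/2.\tag{4}$$
Write $z_j=x_j/(\Lambda k)\ge1$. If (4) holds before step $j$, then each earlier step $j'$ multiplies $z_{j'}$ by at least $1+c_1/(2\log^2(e^2+z_{j'}))$. Thus $z_j\ge\exp(\Omega(j^{1/3}))$. Since $g(x_j)=\Omega(\Lambda k\sqrt{z_j})$, this gives
$$g(x_j)\ge c\Lambda k\exp(cj^{1/3}).\tag{5}$$
By (3), it suffices to show that at most $g(x_j)/2$ ports of $Y_{J_j}$ are forbidden.

* Suppose $j\le r_0$. Then these ports lie in the zone of $u$, so any forbidden one belongs to an earlier route ending at $u$. It must be among the first $j+1$ ports of that route, counted from $u$, since otherwise the route could have been shortened. So at most $k(j+1)$ are forbidden.
* Suppose $r_0<j\le r_1$. Then no other zone is met, so at most $k^3\ell^2=\lambda^{O(1)}$ are forbidden.
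* Suppose $j>r_1$. Then at most $2\exp(\lambda^{1/8})$ are forbidden.

In each range, (5) gives the required bound. This proves (4). The balls about $u$ and $v$ therefore both exceed measure $T/2$ within $O(\lambda^3)\le\ell/2$ steps, and so they meet.

Take $k$ hubs as terminals. For each pair of terminals, start at the first and request routes through fresh hubs until the total length is at least $\ell$. Then request a route to the second terminal. This uses at most $\ell$ fresh hubs per pair and gives a length in $[\ell,3\ell]$. This gives (b). ∎

## 6. Proof of the upper bound

Suppose that $G$ is free and has average degree at least $2D+4k$. Since $2D+4k\le k^2/2+(C+5)k$, a contradiction will prove Theorem 1.

### Step 1: bounding degrees and orienting

Let $Z$ be the set of vertices of degree more than $k^{10}$. By (A), $|Z|\le2C_0N|G|/k^{10}$. Let $W$ be the set of vertices outside $Z$ with at least $k$ neighbours in $Z$.

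Greedily assign to each vertex of $W$ a new pair of its neighbours in $Z$. This never fails, because a failure would exhibit a short subdivision of $K_k$. The assigned pairs form a free graph on $Z$, so $|W|\le C_0N|Z|$. Therefore the number of edges meeting $Z$ is at most
$$k|G|+C_0N(|Z|+|W|)\le2k|G|.$$

Delete these edges, and pass to a minimal nonempty vertex set $V$ spanning at least $D|V|$ edges. Within it, every set $X$ meets at least $D|X|$ edges. By Hall's theorem, we can give each vertex $D$ incident edges of its own. Keep only these edges, and direct each away from its owner.

We may thus assume that $G$ has $n$ vertices, maximum degree at most $k^{10}$, and an orientation in which every out-degree is $D$. By Lemma 4, take at least $n/(30N)$ disjoint blocks $(A_i,B_i)$.

For any block, the number of arcs from $A^+$ to $B^+$ plus the number from $B^+$ to $A^+$ is at most $|A^+||B^+|$. This holds even when the sets overlap, since each edge has only one direction. So the number of arcs from $A^+$ to the complement of $B^+$, plus the number from $B^+$ to the complement of $A^+$, is at least
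$$\tfrac12|A^+|(2D-|B^+|)+\tfrac12|B^+|(2D-|A^+|).$$
Exchange $A_i$ and $B_i$ if necessary, and put $\sigma_i=2D-|B_i^+|$. Then
$$\text{at least }0.49\,\sigma_iN\text{ arcs go from }A_i^+\text{ to }V(G)\setminus B_i^+.\tag{6}$$

We will twice use the following random disjoint sets $P,P'$. Independently put each vertex in $P$ with probability $10^{-5}$ and in $P'$ with probability $10^{-5}$. If $P\cup P'$ contains more than $N/10^4$ vertices of some block, remove that block's vertices from both sets. By Chernoff's bound, any two distinct vertices $y,z$ satisfy
$$\mathbb P(z\in P,\ y\in P')\ge10^{-11}.\tag{7}$$

### Step 2: the sets $A_i^+$ are nearly disjoint

Suppose there is a nonempty set $J_0$ of indices such that each $A_i^+$, $i\in J_0$, shares at least $\sigma_i/100$ vertices with the others. Define
$$\tau(J)=\sum_{i\in J}|P\cap A_i^+|-\Big|P\cap\bigcup_{i\in J}A_i^+\Big|.$$
By (7), some choice of $P$ has $\tau(J_0)\ge c\sum_{i\in J_0}\sigma_i$. Take a minimal nonempty $I\subseteq J_0$ satisfying the same inequality. For $i\in I$, put
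$$Y_i=P\cap A_i^+\cap\bigcup_{j\in I\setminus\{i\}}A_j^+.$$
Then $|Y_i|=\tau(I)-\tau(I\setminus\{i\})\ge c\sigma_i$. With single vertices as ports, (N0)–(N2) follow from (1), the choice of $P$ and the degree bound.

We verify (N3). Let $i\notin J$, $r=|J|$ and $X=Y_i\cap Y_J$, with $|X|=x|Y_i|>0$. Partition $X$ into $r$ groups, possibly empty, one inside each $Y_j$ with $j\in J$. Put
$$h=\min(|X|,\lfloor k/100\rfloor),\qquad r'=\lceil rh/|X|\rceil.$$
The $r'$ largest groups together contain a set $S$ of size $h$.

Join two vertices of $S$ if they lie in the same group, say that of $j$, and are friendly for both block $i$ and block $j$. Since $R(3,3)=6$, this graph has independence number at most $5r'$. By Turán's theorem it has at least $h^2/(10r')-h/2$ edges.

Each joined pair has at least $N/20-2\varepsilon N\ge100\sigma_i$ common neighbours in $B_j\setminus B_i^+$. So by Lemma 6 there are fewer than $100\sigma_i$ joined pairs, and hence $r'\ge h^2/(1010\sigma_i)$.

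If $h=|X|$, this gives $r=\Omega(x^2\sigma_i)$. Otherwise it gives $r'\ge2$, and so $r\ge r'|X|/(2h)=\Omega(xk)$. In both cases $r=\Omega(x^2k)$, whence $\mu(J)\ge r\cdot cCk\ge x^2\Lambda k^2$. We have built a network, contradicting Lemma 8.

So no such $J_0$ exists. Repeatedly removing an index that shares few vertices with the remaining ones, we obtain pairwise disjoint sets $A_i'\subseteq A_i^+$ with $|A_i^+\setminus A_i'|\le\sigma_i/100$.

### Step 3: well-spread arcs

Consider the arcs in (6). By Lemma 5, fewer than $\sigma_i$ vertices outside $B_i^+$ have at least $\theta N$ neighbours in $A_i$. Each of them receives at most $0.41N$ of these arcs. Delete the arcs into these vertices, and the arcs with tail outside $A_i'$. At least $0.07\sigma_iN$ arcs remain, and we keep $\lceil\sigma_iN/50\rceil$ of them. Every head receives at most $2\theta N$ of these.

Let $\sigma$ be the power of two with $\sigma\le\sigma_i<2\sigma$, and put
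$$M=\min(\sigma/k,\ N/\sigma)^{1/2}.$$
By (1), $M$ is large compared with $\Lambda$. One of the following holds.

* At least half the arcs have tails sending at most $N/M$ arcs. Apply Lemma 7 to these arcs with $b=2N$. Heads then receive $O(\sigma^2/k^2)$ arcs. Set $a=\sigma M$.
* At least half have tails sending more than $N/M$ arcs. There are at most $\sigma M$ such tails, so apply Lemma 7 with $b=\sigma M$. Heads then receive $O(\sigma^2/(k^2M^2))$ arcs. Set $a=\sigma$.

In both cases $M^2k\le a\le N/M$. Give the resulting arcs of block $i$ equal weights $\omega(e)$ summing to $1$. Then, within block $i$,
$$\text{each tail has weight }O(1/a),\qquad\text{each head has weight }O\big(a/(MN^2)\big).\tag{8}$$

Call $(\sigma,a)$ the *type* of $i$. Summing geometric series, the sum of $M^{-1/4}$ over all types is $O(C^{-1/8}+\varepsilon^{1/8})<1/30$. Hence some type contains $m\ge M^{-1/4}n/N$ blocks. Keep only these blocks.

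### Step 4: a random network

By (7), we can choose $P,P'$ so that the arcs from $P'$ to $P$ have total weight $\Omega(m)$. Keep only these arcs. Let $t_z\le k^{10}$ be the total weight entering $z$. After discarding heads of small weight, which costs at most half the total, we have $t_z=\Omega(M^{-1/4}/N)$ for every head. Put
$$s=aM^{-1/8},\qquad L=\frac{s^2}{k^2M^{1/4}}\ge\frac ak\ge M^2,\qquad \alpha_z=\min(1,st_z/10).$$
Keep either the heads with $\alpha_z<1$ (the *low case*) or those with $\alpha_z=1$ (the *high case*), whichever carry more weight. The remaining total weight is $X=\Omega(m)$.

Activate each head $z$ independently with probability $\alpha_z$. Then select each arc $e$ into an active head $z$ independently with probability $s\omega(e)/\alpha_z$. Let $q_{iz}$ be the sum of these probabilities over the arcs of block $i$ into $z$. By (8),
$$q_{iz}=O(aM^{-3/4}/N)\ \text{ in the low case},\qquad q_{iz}=O\big(sa/(MN^2)\big)\ \text{ in the high case}.$$
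Both bounds are $O(M^{-7/4})$, so the experiment is well defined. In expectation, $sX$ arcs are selected and at most $sX/10$ heads are active.

Call a selected arc of block $i$ into $z$ *spoiled* if any of the following holds.

1. Another selected arc has the same tail, or belongs to block $i$ and also enters $z$.
2. Block $i$ has more than $100s$ other selected arcs.
3. Some block $j\ne i$ has a selected arc into $z$, and at least $L$ other heads receive selected arcs from both $i$ and $j$.

Condition on the arc being selected. The sets $A_i'$ are disjoint, so by (8) event 1 has probability $O(s/a+q_{iz})=O(M^{-1/8})$. Event 2 has probability at most $1/50$ by Markov's inequality.

For event 3, fix $j$. The number of other heads common to $i$ and $j$ is a sum of independent indicators, and is independent of the choices at $z$. Its mean is
$$\nu\le\sum_{z'}\alpha_{z'}q_{iz'}q_{jz'}\le s\max_{z'}q_{jz'}.$$

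In the low case, $\nu/L=O(M^{-3/8})$, and the expected number of other selected arcs into $z$ is at most $10$. So event 3 has probability $O(M^{-3/8})$.

In the high case, $\nu/L=O(aM^{-3/4}/N)$. By Chernoff's bound, the probability of at least $L$ common heads is at most $(a/N)^L$. This is at most $k^{-20}$: use $L\ge M^2$ if $a\le k^{3/2}$, and use $L\ge\sqrt k$ and $a/N\le1/2$ otherwise. At most $k^{10}$ blocks have an arc into $z$, so event 3 has probability at most $k^{-10}$.

Thus a selected arc is spoiled with probability at most $1/10$. Some outcome therefore satisfies
$$\#\{\text{unspoiled arcs}\}-\#\{\text{active heads}\}\ge0.8sX>csm.$$
The unspoiled arcs define a simple bipartite graph between blocks and heads. Repeatedly delete heads of degree at most $1$ and blocks of degree less than $cs$. By the last inequality, a nonempty graph remains.

For each remaining head, take as a port the star formed by its remaining arcs. Let $Y_i$ consist of the ports containing an arc of block $i$, and let $y^i$ be the tail of that arc. These stars are vertex-disjoint and lie in $P\cup P'$, so (N0) and (N2) hold. Condition (N1) holds because $cs\le|Y_i|\le101s$ and $M^2k\le a\le N/M$.

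Finally, any two blocks share at most $L+1\le2L$ ports. So if $i\notin J$ and $|Y_i\cap Y_J|\ge x|Y_i|$, then
$$\mu(J)\ge\frac{xcs}{2L}\cdot cs=\tfrac12xc^2M^{1/4}k^2\ge x^2\Lambda k^2.$$
This is (N3). Hence $G$ contains a network, contradicting Lemma 8. Theorem 1 follows. ∎
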